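\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Exact quadrature rules with small discrepancy on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a compact connected manifold of dimension $d\geq 2$ we construct, for every $N\geq Cr^{d}$, well separated points $z_1,\dots,z_N$ whose Riemann sums integrate exactly all eigenfunctions of the Laplacian with eigenvalues up to $r^2$, and which satisfy, for all geodesic balls $B$,
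\[
\Big|N^{-1}\sum_{j=1}^N\chi_B(z_j)-|B|\Big|\leq CN^{-1/2-1/(2d)}\sqrt{\log N}.
\]
The logarithm disappears in every $L^q$ norm with $q<\infty$. In particular, spherical designs of optimal size can attain Beck's bound for the cap discrepancy. The points are a realization of a random exact rule which is unbiased and satisfies the exponential inequalities of independent sampling.
\end{abstract}

\section{Introduction}

Let $\M$ be a smooth compact connected Riemannian manifold without boundary, of dimension $d\geq2$. We write $|x-y|$ for the distance, $dx$ for the Riemannian measure scaled to have mass one, and $|\Omega|$ for the measure of a set. Let $\Pi_r$ be the real span of the eigenfunctions of the Laplace Beltrami operator with eigenvalues $\lambda^2\leq r^2$. Its dimension is of order $r^d$. The points $\{z_j\}_{j=1}^N$ form a \emph{design} of degree $r$ if
\[
N^{-1}\sum_{j=1}^NP(z_j)=\int_\M P(x)dx\qquad\text{for all }P\in\Pi_r .
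\]
Their \emph{discrepancy} in the geodesic ball $B(y,s)$ is
\[
D(y,s)=N^{-1}\#\{j:z_j\in B(y,s)\}-|B(y,s)|.
\]

Smooth and discontinuous integrands have so far called for different points. For smooth functions one wants exactness. Brandolini, Choirat, Colzani, Gigante, Seri and Travaglini \cite{BCCGST} proved that a positive rule which is exact on $\Pi_r$ has error $O(r^{-\alpha})$ in the Sobolev space $W^{\alpha,q}(\M)$, $\alpha>d/q$, and that no rule with $O(r^d)$ nodes does better. For the discrepancy, however, exactness gave them only $O(1/r)$, that is $O(N^{-1/d})$.

For characteristic functions one wants randomness. Split $\M$ into $N$ pieces of equal measure and diameter $O(N^{-1/d})$, and take an independent uniform point in each piece. The boundary of a ball meets $O(N^{1-1/d})$ pieces, and cancellation among them gives a discrepancy of order $N^{-1/2-1/(2d)}$. But such points are not exact, and their error on a smooth function is typically of order $N^{-1/2-1/d}$, however large $\alpha$ is.

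We show that the same points can serve both purposes. Our main results are these.

\medskip
\textit{(1) There are constants $c$, $C$, $p$, depending only on $\M$, such that for every $r\geq1$ and $N\geq Cr^d$ there are random points $\{z_j\}_{j=1}^N$ which almost surely form a design of degree $r$ with $|z_i-z_j|\geq cN^{-1/d}$ for $i\ne j$. Each $z_j$ stays in a fixed ball of radius $CN^{-1/d}$, the Riemann sums are unbiased, and for all bounded measurable $g_j\geq0$,}
\[
\E\prod_{j=1}^Ng_j(z_j)\leq\prod_{j=1}^N\big(\E\, g_j(z_j)^p\big)^{1/p}.
\]

\textit{(2) For every $r\geq1$ and $N\geq Cr^d$ there is a design of degree $r$, with $N$ points at mutual distances at least $cN^{-1/d}$, such that}
\[
\sup_{y,s}|D(y,s)|\leq CN^{-1/2-1/(2d)}\sqrt{\log N},
\]
\textit{and such that, for all $1\le q<\infty$,}
\[
\Big\{\int_0^{\operatorname{diam}\M}\!\!\int_\M|D(y,s)|^q\,dy\,ds\Big\}^{1/q}\leq C\sqrt q\,N^{-1/2-1/(2d)}.
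\]

The flat torus $\mathbb T^2$ shows why the obvious designs do not help. The square grid is a design of optimal size, but a bound $N^{-3/4+\varepsilon}$ for its discrepancy would settle the Gauss circle problem.

On the sphere, designs of degree $r$ with $O(r^d)$ points were obtained by Bondarenko, Radchenko and Viazovska \cite{BRV1}, who later made them well separated \cite{BRV2}. Gariboldi and Gigante \cite{GG} extended the existence theorem to manifolds. These proofs rest on the Brouwer degree and do not describe the points below the scale $N^{-1/d}$. On spheres and other two point homogeneous spaces, well separated designs of optimal size have optimal discrepancy in $L^2$, see \cite{BSSW} and \cite{Skr}. For the supremum, the only bound known to us is $O(N^{-1/d})$, from \cite{GT} and \cite{BCCGST}; see also the discussion in \cite{ABD}. Thus (2) lowers the exponent for designs on $\mathbb S^2$ from $-1/2$ to $-3/4$.

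For unconstrained points on spheres, the first bound in (2) is due to Beck. He also proved the lower bound $cN^{-1/2-1/(2d)}$ in $L^2$, see \cite{Beck} and \cite{BC}. So on spheres the power of $N$ in (2) is best possible, and the second bound has the exact order for each $q\geq2$. Upper bounds for unconstrained points in general spaces are in \cite{BCCGT}. We do not decide whether the factor $\sqrt{\log N}$ is necessary. Nor do we address the best constant in $N\geq Cr^d$, for which see \cite{XX}.

The proof of (1) uses no topology. Some of the points are located by choosing their binary digits one at a time. These points form two families, and the digits of each family are slightly biased so as to cancel the error just made by the other. The biases have mean zero, so each point keeps its distribution, while the bound on the error is halved at each step. Several ingredients are classical: rounding at the vertices of a polytope, as in \cite{BF} and in balanced sampling \cite{DT}, systematic sampling, Strassen's coupling theorem \cite{Str}, and the localized kernels which underlie Marcinkiewicz Zygmund inequalities for gradients, as used in \cite{BRV1} and \cite{GG}. The inequality in (1) has the form of Finner's inequality \cite{Fin} for variables with bounded dependence, although our points are tied by about $r^d$ global equations.

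Results (1) and (2) are proved in Section 2. Section 3 shows that (2) does not follow from exactness and separation, and it returns to smooth functions.

\medskip
\textit{(3) For every $r\geq1$ and $N\geq Cr^d$ there is a design of degree $r$, with $N$ points at mutual distances at least $cN^{-1/d}$, such that $\sup_{y,s}|D(y,s)|\geq cN^{-1/d}$.}

\medskip
\textit{(4) Take $r$ of order $N^{1/d}$ in (1). If $1<q\leq2$, $\alpha>d/q$ and $f\in W^{\alpha,q}(\M)$, then with probability at least $1-\varepsilon$,}
\[
\Big|N^{-1}\sum_{j=1}^Nf(z_j)-\int_\M f(x)dx\Big|\leq CN^{-\alpha/d}\Big(\frac{\log(2/\varepsilon)}{N}\Big)^{1-1/q}\|f\|_{W^{\alpha,q}}.
\]

\section{Main results}

The construction depends on one small number $\delta>0$. Put
\[
h=N^{-1/d},\qquad \Lambda=\delta^{-3/(2d)},\qquad H=\Lambda h,\qquad \eta=rH .
\]
We assume that $r\geq 1$ and $N\geq\Lambda^{d(d+1)}r^d$. Then
\begin{equation}\label{par}
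H\leq\eta\leq\Lambda^{-d}=\delta^{3/2}.
\end{equation}
Up to Lemma \ref{Lexact}, the constants $c$, $C$, and those implied by $O(\cdot)$, depend on $\M$ but not on $\delta$, $N$, $r$. We take $\delta$ small in terms of these constants. Let
\[
k(x,y)=r^d(1+r|x-y|)^{-d-1}.
\]
Then $\int k(x,y)dx\leq C$, and $k(x',y)\leq Ck(x,y)$ if $|x-x'|\leq1/r$. Hence, when $a$ runs over an $H$ separated set,
\begin{equation}\label{ksum}
\sum_a k(a,y)\leq CH^{-d}.
\end{equation}

\begin{lem}\label{Lker}
There are linear maps $\K(y,x):T_x\M\to T_y\M$, smooth in $(x,y)$, with $|\K(y,x)|+r^{-1}|\nabla_x\K(y,x)|\leq Ck(x,y)$, such that for $P\in\Pi_r$ and $w\in T_x\M$,
\[
\langle\nabla P(x),w\rangle=\int_\M\langle\nabla P(y),\K(y,x)w\rangle\,dy .
\]
\end{lem}

\begin{proof}
We recall the standard argument of \cite{CGT}. Identify vector fields with one forms, and let $W$ be the square root of the Hodge Laplacian on one forms. Fix an even $\phi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and let $\K$ be the kernel of $\phi(W/r)$. The exterior derivative commutes with the Laplacian, so this self-adjoint operator fixes $\nabla P$.

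For a large fixed integer $n$, the elliptic and Sobolev inequalities at scale $1/r$ give
\[
\|v\|_\infty+r^{-1}\|\nabla v\|_\infty\leq Cr^{d/2}\|(1+W^2/r^2)^nv\|_2 .
\]
Apply this in both variables. For any $\psi$, the kernel of $\psi(W/r)$ and $r^{-1}$ times its gradient are then at most $Cr^d\sup_s(1+s^2)^{2n}|\psi(s)|$. This suffices if $\rho=r|x-y|\leq1$.

If $\rho>1$, write $\phi(s)=\int\widehat\phi(t)\cos(ts)dt$. By finite speed of propagation, the kernel near $(y,x)$ is unchanged when $\widehat\phi$ is multiplied by a smooth cutoff equal to $0$ for $|t|\leq\rho/4$ and to $1$ for $|t|\geq\rho/2$. As $\widehat\phi$ is a Schwartz function, the resulting $\psi$ satisfies $\sup_s(1+s^2)^{2n}|\psi(s)|\leq C\rho^{-d-1}$.
\end{proof}

\begin{defin}
A bounded vector field $m$ \emph{represents} a signed measure $\xi$ if $\int P\,d\xi=\int\langle\nabla P,m\rangle dy$ for all $P\in\Pi_r$.
\end{defin}

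Let $\kappa_a=\exp_a^{-1}$. For $x\in B(a,3H)$ let $\gamma(t)=\exp_a(t\kappa_a(x))$. The vector field
\[
G_a(x)=\int_0^1\K(\cdot,\gamma(t))\gamma'(t)\,dt
\]
represents $\delta_x-\delta_a$. By Lemma \ref{Lker}, its derivative with respect to $\kappa_a(x)$ is $\K(\cdot,a)+O(\eta k(a,\cdot))$. Therefore, for $x,x'\in B(a,3H)$,
\begin{equation}\label{G}
G_a(x)-G_a(x')=\K(\cdot,a)\big(\kappa_a(x)-\kappa_a(x')\big)+O\big(\eta|x-x'|\,k(a,\cdot)\big).
\end{equation}
A signed measure $\xi$ on $B(a,3H)$ of mass zero is represented by $G_a[\xi]=\int G_a(x)d\xi(x)$, which is linear in $\xi$.

The next lemma will convert an error into displacements which cancel it. We need the conversion to be linear, and bounded both in $L^\infty$ and in $L^2$.

\begin{lem}\label{Linv}
Let $\A\subset\M$ be a finite set such that every point of $\M$ is within $CH$ of $\A$. For $a\in\A$ let $L_a$ be a linear map from $T_a\M$ to vector fields, with
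\begin{equation}\label{La}
L_aw=\K(\cdot,a)w+O\big(\eta|w|\,k(a,\cdot)\big).
\end{equation}
Then there is a linear map $m\mapsto\{T_am\}_{a\in\A}$, with $T_am\in T_a\M$, such that the bounded fields $m$ and $\sum_aL_aT_am$ have the same integral against $\nabla P$ for all $P\in\Pi_r$, and
\[
\max_a|T_am|\leq CH^d\|m\|_\infty,\qquad\sum_a|T_am|^2\leq CH^d\|m\|_2^2 .
\]
\end{lem}

\begin{proof}
Let $\{V_a\}$ be the Voronoi partition of $\A$. Let $S_am$ be the integral over $x\in V_a$ of the parallel transport of $m(x)$ to $a$. The two bounds hold for $S_a$, because $|V_a|\leq CH^d$. Set
\[
Qm=\int_\M\K(\cdot,x)m(x)dx-\sum_aL_aS_am .
\]
By Lemma \ref{Lker} and \eqref{La}, $|Qm(y)|\leq C\eta\int k(x,y)|m(x)|dx$. So $Q$ has norm at most $1/2$ on $L^\infty$ and, by Schur's test, on $L^2$. The fields $(I-Q)m$ and $\sum_aL_aS_am$ have the same integral against $\nabla P$. Take $T_a=S_a(I-Q)^{-1}$.
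\end{proof}

We also need two facts on couplings.

\begin{lem}\label{Lcoup}
(i) Let $v_1,\dots,v_n$ be measurable maps from probability spaces to $\R^d$, each with range of diameter at most $\rho$. There is a measure on the product space, with the given marginals, under which $|\sum_j(v_j-\E v_j)|\leq(d+1)\rho$ almost surely.

(ii) Let $X$ and $Y$ be compact metric probability spaces. If every horizontal and every vertical section of a closed set $F\subset X\times Y$ has measure at least $1/2$, then $F$ carries a measure with the given marginals.
\end{lem}

\begin{proof}
(i) Split the $j$th space into finitely many sets on which $v_j$ has range of diameter at most $\rho/n$, and discard the null ones. Let $v_{jl}$ be the mean of $v_j$ on the $l$th set. The measures of the sets form a point of the polytope
\[
q_{jl}\geq0,\qquad\sum_lq_{jl}=1,\qquad\sum_{j,l}q_{jl}v_{jl}=\sum_j\E v_j .
\]
Choose a random vertex whose mean is this point. Then for each $j$ choose $l$ with probability $q_{jl}$, and sample from the $j$th space conditioned on its $l$th set. A vertex has at most $n+d$ non zero coordinates, so it determines $l$ for all but $d$ indices $j$. The bound follows.

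(ii) By Strassen's theorem \cite{Str}, it suffices that for every closed $E\subset X$ the set of $y$ with $(x,y)\in F$ for some $x\in E$ has measure at least that of $E$. This set has measure at least $1/2$ if $E$ is not empty, and it is all of $Y$ if $E$ has measure greater than $1/2$.
\end{proof}

By \cite{GL}, for all large $N$ there is a partition $\M=U_1\cup\dots\cup U_N$ with $|U_j|=1/N$ and $\operatorname{diam}U_j\leq Ch$. Fix a maximal $H$ separated set, whose elements we call \emph{centers}. Pick a point in each $U_j$ and assign $j$ to a center nearest to that point. The indices assigned to $a$ form the \emph{block} $J_a$. Then $U_j\subset B(a,2H)$ for $j\in J_a$, and $J_a$ contains every $j$ for which $U_j$ meets $B(a,H/4)$. Thus $n_a=\#J_a$ satisfies
\begin{equation}\label{na}
c\Lambda^d\leq n_a\leq C\Lambda^d,\qquad \eta\, n_a\leq C .
\end{equation}

Random data attached to the blocks are said to have \emph{range} $R$ if the data of a block $a$ are a function of those members of a fixed family of independent random variables, indexed by the centers, whose index is within $R$ of $a$.

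\begin{lem}\label{Linit}
There are a constant $C_0\geq 1$ and random points $y_j$, of range $C_0H$, such that each $y_j$ is uniform in $U_j$ and, almost surely,
\[
|y_i-y_j|\geq3\sqrt d\,\delta h\quad(i\neq j),\qquad
\Big|\sum_{j\in J_a}\big(\kappa_a(y_j)-\E\kappa_a(y_j)\big)\Big|\leq Ch\quad\text{for all }a .
\]
\end{lem}

\begin{proof}
Each piece is within distance $h$ of at most $C$ others. So each block splits into at most $C$ \emph{units}, in each of which the pieces are more than $h$ apart. Lemma \ref{Lcoup}(i) gives a joint law for the points of a unit, with uniform marginals, under which the sum of the $\kappa_a(y_j)$ is within $Ch$ of its mean. We shall couple these laws without changing them.

Call two units neighbors if their centers are within $5H$. Units which are not neighbors are at distance at least $H$. Color the units with at most $C$ colors, so that neighbors get different colors, and sample the colors in order.

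Consider a unit together with its neighbors of earlier colors. Say that there is a conflict if a point of the unit is at distance less than $3\sqrt d\,\delta h$ from a point of these neighbors. At most $C\Lambda^d$ pairs of indices can conflict. If one point of a pair is fixed in the closure of its piece, the other, being uniform in its own piece, conflicts with it with probability at most $C\delta^d$. So, whichever of the two sides is fixed, the probability of a conflict is at most
\[
C\Lambda^d\delta^d=C\delta^{d-3/2}\leq1/2 .
\]
Here we use $d\geq2$. By Lemma \ref{Lcoup}(ii), the law of the unit and the joint law of its earlier neighbors have a coupling without conflicts. Sample the unit from the corresponding conditional law, using a new independent variable attached to its center. Each color increases the range by at most $5H$.
\end{proof}

Next we give each $y_j$ a little room to move. For each center choose an independent Haar distributed linear isometry $O_a:\R^d\to T_a\M$. For $j\in J_a$ let $\tau_j$ be the parallel transport from $a$ to $y_j$, and put
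\[
\Psi_j(u)=\exp_{y_j}(\delta h\,\tau_jO_au),\qquad u\in[-1,1]^d .
\]
Then
\begin{equation}\label{Psi}
(\kappa_a\circ\Psi_j)'(u)=\delta h\,(O_a+O(H)).
\end{equation}
The final points will be $z_j=\Psi_j(u_j)$. Whatever the $u_j$ are, these points are $\delta h$ separated, and $z_j$ lies in a fixed ball $B_j\supset U_j$ of radius $Ch$.

Choose two sets of centers $\A$ and $\B$, at distance more than $4C_0H$ from each other, such that every point of $\M$ is within $CH$ of both. To do so, take a maximal $20C_0H$ separated set and, for each of its points $x$, a point $x'$ with $|x-x'|=7C_0H$. Put a center nearest to $x$ in $\A$ and one nearest to $x'$ in $\B$. The blocks with centers in $\A\cup\B$ are \emph{active}, and the others are \emph{passive}.

In each passive block choose an independent uniform $u\in[-1,1]^d$, let the $u_j$ be alternately $u$ and $-u$, and put $\nu_j^0=\delta_{z_j}$. In an active block let $\nu_j^0$ be the image under $\Psi_j$ of the uniform probability on $[-1,1]^d$. The choices made so far are the \emph{initial data}. They have range $C_0H$.

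Let $\mu_j=\E\nu_j^0$. Given $y_j$, the vector $\delta h\,\tau_jO_au$ with $u$ uniform has a rotation invariant law, and the law of its length depends neither on $j$ nor on $y_j$. The laws of the $y_j$ add up to $N\,dx$, and the geodesic flow preserves the Liouville measure. Hence
\begin{equation}\label{mean}
\sum_{j=1}^N\mu_j=N\,dx .
\end{equation}
Put $\xi_a^0=\sum_{j\in J_a}(\nu_j^0-\mu_j)$ and $m_a^0=G_a[\xi_a^0]$. By \eqref{Psi}, and by the symmetry of the cube or the alternation of the signs,
\[
\sum_{j\in J_a}\int\kappa_a\,d\nu_j^0=\sum_{j\in J_a}\kappa_a(y_j)+O(\delta h+n_a\delta hH).
\]
Lemma \ref{Linit}, \eqref{par} and \eqref{na} now give $|\int\kappa_a\,d\xi_a^0|\leq Ch$. Since $\nu_j^0$ and $\mu_j$ are both carried by $B_j$, it follows from \eqref{G} that
\begin{equation}\label{m0}
|m_a^0|\leq Ch(1+\eta n_a)k(a,\cdot)\leq Ch\,k(a,\cdot).
\end{equation}
Let $e_\B^0$ be the sum of the $m_a^0$ over the centers within $2C_0H$ of $\A$, and let $e_\A^0$ be the sum over the remaining centers. The subscript names the family which will correct the error. By \eqref{mean}, $e_\A^0+e_\B^0$ represents $\sum_j\nu_j^0-N\,dx$. The terms of $e_\A^0$ are jointly independent of the initial data of $\A$, and the same holds for $\B$.

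We now describe step $l=1,2,\dots$. Before this step, each active index $j$ has a dyadic cube of side $2^{2-l}$ in $[-1,1]^d$, and $\nu_j^{l-1}$ is the image under $\Psi_j$ of the uniform probability on that cube. Label its $2^d$ children by $\sigma\in\{-1,1\}^d$ and call $\nu_{j,\sigma}$ the corresponding measures. Put $\rho_l=2^{-l}\delta h$. By \eqref{G} and \eqref{Psi}, for $j\in J_a$,
\begin{equation}\label{child}
G_a[\nu_{j,\sigma}-\nu_j^{l-1}]=\rho_l\,\K(\cdot,a)O_a\sigma+O\big(\eta\rho_l\,k(a,\cdot)\big).
\end{equation}
For $b\in\R^d$ let $\pi_b(\sigma)=2^{-d}(1+b\cdot\sigma)$, so that $\sum_\sigma\pi_b(\sigma)\sigma=b$. The measure
\[
\zeta_a(b)=\sum_{j\in J_a}\Big(\sum_\sigma\pi_b(\sigma)\nu_{j,\sigma}-\nu_j^{l-1}\Big)
\]
is linear in $b$. By \eqref{child}, the map $L_aw=(n_a\rho_l)^{-1}G_a[\zeta_a(O_a^{-1}w)]$ satisfies \eqref{La}. Apply Lemma \ref{Linv} to $\A$, and define the \emph{biases}
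\begin{equation}\label{bias}
b_a^l=-(n_a\rho_l)^{-1}O_a^{-1}T_ae_\A^{l-1},\qquad a\in\A .
\end{equation}
Here the maps $T_a$ depend only on the initial data and the current cubes of the blocks of $\A$. Define the biases for $\B$ in the same way from $e_\B^{l-1}$.

For each active $a$, cut $\R/\mathbb Z$ into half open arcs of lengths $\pi_{b_a^l}(\sigma)$. Place the indices of $J_a$ at equally spaced points of this circle, and rotate them by an independent uniform angle. Each $j$ passes to the child $\sigma_j$ in whose arc it falls, and $\nu_j^l=\nu_{j,\sigma_j}$. Given the past, each $\sigma_j$ has law $\pi_{b_a^l}$, and different blocks are independent. Passive measures do not change. The new errors are
\[
\xi_a^l=\sum_{j\in J_a}(\nu_j^l-\nu_j^{l-1})-\zeta_a(b_a^l),\qquad m_a^l=G_a[\xi_a^l],
\]
and each family hands its errors to the other:
\[
e_\A^l=\sum_{a\in\B}m_a^l,\qquad e_\B^l=\sum_{a\in\A}m_a^l .
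\]
Given the past, $m_a^l$ has mean zero.

\begin{lem}\label{Lexact}
If $\delta$ is small, then at every step $\pi_{b_a^l}(\sigma)\geq2^{-d-1}$ and
\begin{equation}\label{ml}
|m_a^l|\leq C2^{-l}h\,k(a,\cdot).
\end{equation}
The cubes of each active index $j$ shrink to a point $u_j$, and the $N$ points $z_j=\Psi_j(u_j)$ form a design of degree $r$.
\end{lem}

\begin{proof}
For $l=0$, \eqref{ml} is \eqref{m0}. Suppose that it holds for $l-1$. By \eqref{ksum}, the fields $e_\A^{l-1}$ and $e_\B^{l-1}$ are bounded by $C2^{-l}hH^{-d}$. Then Lemma \ref{Linv} gives
\[
|b_a^l|\leq C(\delta n_a)^{-1}\leq C\delta^{1/2}.
\]
So step $l$ is well defined, and $\pi_{b_a^l}\geq2^{-d-1}$. The number of indices in an arc differs from its expectation by less than one. Hence $|\sum_{j\in J_a}(\sigma_j-b_a^l)|\leq C$, and \eqref{child} gives
\[
|m_a^l|\leq C\rho_l(1+\eta n_a)k(a,\cdot).
\]
This proves \eqref{ml} for $l$, with a constant which does not depend on the previous step.

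By \eqref{bias}, $\sum_{a\in\A\cup\B}\zeta_a(b_a^l)$ is represented by $-e_\A^{l-1}-e_\B^{l-1}$. By induction, $\sum_j\nu_j^l-N\,dx$ is represented by $e_\A^l+e_\B^l$. This field tends to zero uniformly, and $\nu_j^l$ tends weakly to $\delta_{z_j}$.
\end{proof}

From now on $\delta$ is fixed, so $n_a\leq C$ and $\rho_l$ is comparable to $2^{-l}h$. We shall use Hoeffding's lemma: if $\E X=0$ and $X$ lies in an interval of length $t$, then $\E e^X\leq e^{t^2/8}$.

\begin{lem}\label{Lprod}
There is $p\geq1$, depending only on $\M$, such that for all continuous $f_j>0$,
\[
\E\prod_{j=1}^Nf_j(z_j)^{1/p}\leq\prod_{j=1}^N\Big(\int f_j\,d\mu_j\Big)^{1/p}.
\]
\end{lem}

\begin{proof}
The idea is that the concavity of the logarithm gains a quadratic term at each step. When $p$ is large, this gain pays for both the random choices and the biases.

Let $X_j^l=\int f_j\,d\nu_j^l$. For an active $j$ at step $l$, put
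\[
t_j(\sigma)=\frac1{X_j^{l-1}}\int f_j\,d\nu_{j,\sigma}-1 .
\]
Then $\sum_\sigma t_j(\sigma)=0$ and $-1<t_j(\sigma)<2^d$. In this range $\log(1+t)\leq t-ct^2$. Define
\[
(s_a^l)^2=\sum_{j\in J_a}\sum_\sigma t_j(\sigma)^2,\qquad
\gamma_a^l=2^{-d}\sum_{j\in J_a}\sum_\sigma t_j(\sigma)\sigma .
\]
We have $|\gamma_a^l|\leq Cs_a^l$. Both quantities depend only on the initial data of the block $a$ and on its cubes before step $l$.

Given the past, the mean of $\sum_{j\in J_a}(t_j(\sigma_j)-ct_j(\sigma_j)^2)$ is at most $b_a^l\cdot\gamma_a^l-3c_1(s_a^l)^2$ for some constant $c_1>0$, since $\pi_{b_a^l}\geq2^{-d-1}$. Call $F_a^l$ the difference between this sum and its conditional mean. Then $|F_a^l|\leq Cs_a^l$. Fix $n$ and sum over $l\leq n$ and over the active blocks:
\begin{equation}\label{split}
\sum_j\log\frac{X_j^n}{X_j^0}\leq F+Z_\A+Z_\B-3c_1S,
\end{equation}
where
\[
F=\sum_{l,a}F_a^l,\qquad S=\sum_{l,a}(s_a^l)^2,\qquad Z_\A=\sum_lZ^l,\qquad Z^l=\sum_{a\in\A}b_a^l\cdot\gamma_a^l,
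\]
and $Z_\B$ is defined like $Z_\A$. We claim that for $Y=F$, $Z_\A$, $Z_\B$ and all $\lambda>0$,
\begin{equation}\label{claim}
\E\exp(\lambda Y-C\lambda^2S)\leq1 .
\end{equation}
For $F$ this follows by applying Hoeffding's lemma at each step. By symmetry it remains to treat $Z_\A$.

Let $\mathcal G_1$ be the $\sigma$-algebra generated by the initial data of $\A$. For $l\geq2$, let $\mathcal G_l$ be generated by all initial data, all choices in the first $l-2$ steps, and the choices of $\A$ at step $l-1$. These $\sigma$-algebras increase, and $Z^l$ is $\mathcal G_{l+1}$ measurable. For $a\in\A$, the quantities $s_a^l$, $\gamma_a^l$, $O_a$ and the map $T_a$ of step $l$ are $\mathcal G_l$ measurable. So \eqref{bias} and the $L^2$ bound in Lemma \ref{Linv} give
\[
Z^l=\int_\M\langle e_\A^{l-1},v\rangle\,dy,\qquad\|v\|_2^2\leq CH^d\rho_l^{-2}\sum_{a\in\A}(s_a^l)^2,
\]
with a $\mathcal G_l$ measurable vector field $v$.

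Now $e_\A^{l-1}$ is a sum of fields $m_{a'}^{l-1}$, and each of them has mean zero given $\mathcal G_l$. For $l\geq2$ they are conditionally independent. For $l=1$ they are jointly independent of $\mathcal G_1$, and they split into at most $C$ classes of independent fields, because the initial data have range $C_0H$. By \eqref{ml}, the contribution of $a'$ to $Z^l$ has modulus at most
\[
\beta_{a'}=C\rho_l\int_\M k(a',y)|v(y)|\,dy .
\]
By the Cauchy Schwarz inequality and \eqref{ksum},
\[
\sum_{a'}\beta_{a'}^2\leq C\rho_l^2H^{-d}\|v\|_2^2\leq C\sum_{a\in\A}(s_a^l)^2 .
\]
Hoeffding's lemma, preceded for $l=1$ by H\"older's inequality over the classes, yields
\[
\E\big(\exp(\lambda Z^l)\,\big|\,\mathcal G_l\big)\leq\exp\Big(C\lambda^2\sum_{a\in\A}(s_a^l)^2\Big).
\]
Iterating over $l$ proves \eqref{claim}.

Take $\lambda=4/p$, with $p$ so large that $C\lambda\leq c_1$. By \eqref{split}, \eqref{claim} and H\"older's inequality with four factors,
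\[
\E\prod_j(X_j^n)^{1/p}\leq\Big(\E\prod_j(X_j^0)^{4/p}\Big)^{1/4}.
\]
The variables $X_j^0$ split into a bounded number $K$ of classes of independent variables. Indeed, it suffices that the indices in a class belong to different blocks, with centers more than $2C_0H$ apart. If $p\geq4K$, then H\"older's inequality over the classes and Jensen's inequality bound the right hand side by $\prod_j(\E X_j^0)^{1/p}$. Finally $\E X_j^0=\int f_j\,d\mu_j$, and $X_j^n\to f_j(z_j)$ boundedly.
\end{proof}

We can now prove Result (1).

\begin{thm}\label{Tmain}
There are $c,C>0$ and $p\geq1$, depending only on $\M$, with the following property. For every $r\geq1$ and $N\geq Cr^d$ there are a partition $\{U_j\}_{j=1}^N$ of $\M$ into sets of measure $1/N$, balls $B_j\supset U_j$ of radius $CN^{-1/d}$, and random points $z_j\in B_j$, such that:

(a) almost surely the points form a design of degree $r$;

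(b) almost surely $|z_i-z_j|\geq cN^{-1/d}$ for $i\neq j$;

(c) $\E\,N^{-1}\sum_jf(z_j)=\int_\M f(x)dx$ for every bounded measurable $f$;

(d) $\E\prod_jg_j(z_j)\leq\prod_j(\E\, g_j(z_j)^p)^{1/p}$ for all bounded measurable $g_j\geq0$.
\end{thm}

\begin{proof}
Property (a) is Lemma \ref{Lexact}, and (b) was noted after \eqref{Psi}. In Lemma \ref{Lprod} take one function equal to $1+\varepsilon f$, with $f$ continuous, and all the others equal to $1$. Comparing the first order terms for both signs of $\varepsilon$ shows that $z_j$ has law $\mu_j$. Then (c) is \eqref{mean}. For continuous positive $g_j$, (d) is Lemma \ref{Lprod} with $f_j=g_j^p$. The general case follows by approximating each $g_j$ boundedly and $\mu_j$ almost everywhere.
\end{proof}

\begin{cor}\label{Choef}
For a bounded real measurable $f$, let $\osc_jf=\sup_{B_j}f-\inf_{B_j}f$. Then for all $t>0$,
\[
\mathbb P\Big\{\Big|\sum_{j=1}^Nf(z_j)-N\int_\M f(x)dx\Big|\geq t\Big\}\leq2\exp\Big(-\frac{2t^2}{p\sum_j(\osc_jf)^2}\Big).
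\]
\end{cor}

\begin{proof}
Apply (d) to $g_j=\exp(\lambda(f-\E f(z_j)))$. By Hoeffding's lemma its right hand side is at most $\exp(p\lambda^2\sum_j(\osc_jf)^2/8)$. Use (c) and Markov's inequality, and optimize in $\lambda$.
\end{proof}

The next theorem contains Result (2), with a better bound for small balls.

\begin{thm}\label{Tdisc}
With probability at least $1/2$, the design of Theorem \ref{Tmain} satisfies
\[
|D(y,s)|\leq CN^{-1}\big(1+sN^{1/d}\big)^{(d-1)/2}\sqrt{\log N}
\]
for all $y\in\M$ and $0<s\leq\operatorname{diam}\M$, and also, for all $1\leq q<\infty$,
\[
\Big\{\int_0^{\operatorname{diam}\M}\!\!\int_\M|D(y,s)|^q\,dy\,ds\Big\}^{1/q}\leq C\sqrt q\,N^{-1/2-1/(2d)} .
\]
\end{thm}

\begin{proof}
In geodesic polar coordinates the volume density at radius $t$ is at most $Ct^{d-1}$, up to the cut locus. Hence
\begin{equation}\label{ann}
\big|\{x:s-w\leq|x-y|\leq s+w\}\big|\leq Cw(s+w)^{d-1}.
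\end{equation}
If the characteristic function of $B(y,s)$ is not constant on $B_j$, then $U_j$ lies in such an annulus with $w=Ch$. This happens for at most $C(1+s/h)^{d-1}$ indices. By Corollary \ref{Choef},
\begin{equation}\label{tail}
\mathbb P\big\{N|D(y,s)|\geq t(1+s/h)^{(d-1)/2}\big\}\leq2e^{-ct^2}.
\end{equation}

Consider the balls whose center is in a maximal $1/N$ separated set and whose radius is a multiple of $1/N$. At most $CN^{d+1}$ of them are distinct. Take $t=C\sqrt{\log N}$ in \eqref{tail}. With probability at least $3/4$ the first estimate holds for all these balls. An arbitrary ball lies between two concentric ones of them whose radii differ by at most $4/N$, the smaller being possibly empty. By \eqref{ann} their measures differ by at most $C/N$, so the estimate extends to all balls.

By \eqref{tail} again, $\E\exp(cN^{1+1/d}D(y,s)^2)\leq2$ for a small $c$. So with probability at least $3/4$,
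\[
\int_0^{\operatorname{diam}\M}\!\!\int_\M\exp\big(cN^{1+1/d}D(y,s)^2\big)\,dy\,ds\leq8\operatorname{diam}\M .
\]
Since $t^q\leq q^{q/2}e^{t^2}$ for $t\geq 0$, the second estimate follows for all $q$ at once.
\end{proof}

\section{Further results}

We first prove Result (3). It shows that the bound $O(1/r)$ of \cite{GT} and \cite{BCCGST} for the discrepancy of exact rules is sharp on every $\M$, even for equal weights and separated nodes.

\begin{thm}\label{Tbad}
There are a ball $B(o,s)$ and constants $c,C>0$ such that, for every $r\geq1$ and $N\geq Cr^d$, some design of degree $r$ with $N$ points at mutual distances at least $cN^{-1/d}$ has $D(o,s)\geq cN^{-1/d}$.
\end{thm}

\begin{proof}
We push a layer of passive points into the ball and let the active points repair the error. As in the first part of Section 2, the constants do not depend on $\delta$.

Fix $o$, and fix $s>0$ smaller than the injectivity radius, so that $\Sigma=\partial B(o,s)$ is a smooth hypersurface. When choosing $\A$ and $\B$, take the maximal separated set inside $\{x:\dist(x,\Sigma)\geq20C_0H\}$. Every point of $\M$ is still within $CH$ of both families, and the active blocks are at distance more than $H$ from $\Sigma$.

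Let $A$ be a constant with $\operatorname{diam}B_j<(A-1)h$ for all $j$. Let $\Theta$ be the homeomorphism which moves points along the geodesics from $o$, is the identity outside the shell $s-Ah\leq|x-o|\leq s+2Ah$, and in the shell changes the radius piecewise linearly, sending $s+Ah$ to $s$. Both $\Theta$ and its inverse have Lipschitz constant at most $C$.

Take a realization of the initial data and replace each passive $z_j$ by $\Theta z_j$. By \eqref{G}, the measure $\delta_{\Theta z_j}-\delta_{z_j}$ is represented by a field bounded by $Ch\,k(z_j,\cdot)$. Using \eqref{par}, the sum of these fields over the points which move is at most
\[
ChN\int_{\dist(x,\Sigma)\leq Ch}k(x,\cdot)\,dx\leq ChN\cdot rh=ChH^{-d}\Lambda^{d-1}\eta\leq ChH^{-d}.
\]
Add this sum to $e_\A^0$. The proof of Lemma \ref{Lexact} needs only the bound $ChH^{-d}$ for the two initial fields, so for small $\delta$ it still produces a design. The active points are fixed by $\Theta$, so this design is the image under $\Theta$ of a $\delta h$ separated set with one point in each $B_j$. It is therefore $c\delta h$ separated.

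If $U_j$ meets $B(o,s+h)$, then $B_j\subset B(o,s+Ah)$, and the $j$th point of the design lies in $B(o,s)$. Hence $D(o,s)\geq|B(o,s+h)|-|B(o,s)|\geq ch$.
\end{proof}

We turn to Result (4). The norm in $W^{\alpha,q}(\M)$ is $\|(I+\Delta)^{\alpha/2}f\|_q$, where $\Delta\geq 0$ is the Laplace Beltrami operator. Let $N$ be large, and in Theorem \ref{Tmain} take $r=(N/C)^{1/d}$. By Result (2) of \cite{BCCGST}, almost every realization has worst case error $O(N^{-\alpha/d})$ in all these spaces with $\alpha>d/q$. For an individual function, the error is smaller with high probability.

\begin{thm}
Let $1<q\leq2$ and $\alpha>d/q$. There is $C$, depending only on $\M$, $\alpha$, $q$, such that for every real $f\in W^{\alpha,q}(\M)$ and $0<\varepsilon<1$, with probability at least $1-\varepsilon$,
\[
\Big|N^{-1}\sum_{j=1}^Nf(z_j)-\int_\M f(x)dx\Big|\leq CN^{-\alpha/d}\Big(\frac{\log(2/\varepsilon)}{N}\Big)^{1-1/q}\|f\|_{W^{\alpha,q}} .
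\]
\end{thm}

\begin{proof}
Let $g=(I+\Delta)^{\alpha/2}f$ and assume $\|g\|_q=1$. A smooth dyadic decomposition of the spectrum gives $f=P+\sum_{2^l>r/2}f_l$ with $P\in\Pi_r$. The estimate for the dyadic pieces of the Bessel kernel in \cite{BCCGST} states that
\[
|f_l(x)|\leq C2^{-l\alpha}\int_\M2^{ld}(1+2^l|x-y|)^{-d-1}|g(y)|\,dy .
\]
By Jensen's inequality,
\[
\sup_{B_j}|f_l|^q\leq C2^{l(d-\alpha q)}\int_\M\big(1+2^l\dist(y,B_j)\big)^{-d-1}|g(y)|^q\,dy .
\]
As $2^lh\geq c$, the sum over $j$ of the weights in the last integral is bounded. So the $\ell^q$ norm of $\{\sup_{B_j}|f_l|\}_j$ is at most $C2^{l(d/q-\alpha)}$. Summing over $l$, the numbers $\omega_j=\osc_j(f-P)$ satisfy $\|\omega\|_{\ell^q}\leq CN^{1/q-\alpha/d}$.

By exactness, $f$ and $f-P$ have the same error, and by (c) this error is $N^{-1}\sum_j((f-P)(z_j)-\E(f-P)(z_j))$. Let $n=\lceil\log(2/\varepsilon)\rceil$. The $\min(n,N)$ terms with largest $\omega_j$ contribute at most $n^{1-1/q}\|\omega\|_{\ell^q}$ to the sum. The other $\omega_j$ have $\ell^2$ norm at most $n^{1/2-1/q}\|\omega\|_{\ell^q}$. By the proof of Corollary \ref{Choef}, the corresponding terms contribute at most $Cn^{1-1/q}\|\omega\|_{\ell^q}$ with probability at least $1-\varepsilon$.
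\end{proof}

This dependence on $N$ and $\varepsilon$ matches the lower bounds for randomized methods on the cube in \cite{KR}. Here it is attained by one equal weight rule, which does not depend on $\alpha$, $q$ or $\varepsilon$. We end with three remarks.

\begin{rem}
On $\mathbb S^d$, the space $\Pi_r$ with $r^2=t(t+d-1)$ consists of the polynomials of degree at most $t$. So for every $N\geq Ct^d$, Theorem \ref{Tdisc} gives a well separated spherical $t$-design of $N$ points with cap discrepancy $O(N^{-1/2-1/(2d)}\sqrt{\log N})$. Theorem \ref{Tbad} gives another with cap discrepancy at least $cN^{-1/d}$. When $N$ is of order $t^d$, these are the two extreme powers of $N$ allowed by \cite{Beck} and \cite{GT}.
\end{rem}

\begin{rem}
The construction makes no reference to balls. Suppose that a measurable set $\Omega$ satisfies $|\{x:\dist(x,\partial\Omega)\leq w\}|\leq Cw^\beta$ for all $w>0$. Then Corollary \ref{Choef} gives Gaussian tails for its discrepancy at the scale $N^{-1/2-\beta/(2d)}$. For any prescribed family of $K\geq2$ such sets, some design of optimal size therefore has discrepancy $O(N^{-1/2-\beta/(2d)}\sqrt{\log K})$ on all of them.
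\end{rem}

\begin{rem}
Connectedness enters through the partition of \cite{GL}, and it cannot be dropped: if a component has irrational measure, there are no designs. The assumption $d\geq2$ is used in Lemma \ref{Linit}. On a circle, equally spaced points already have the properties in Result (2).
\end{rem}

\end{document}
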